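\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\allowdisplaybreaks

\title[Complete answers to two questions of James]{\textbf{Complete answers to two questions of James}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1958, I. M. James asked, for $1\leqslant l<k\leqslant n$, whether the projection $V_k(\OO^n)\to V_l(\OO^n)$ of octonionic Stiefel spaces is a fiber map and whether $V_k(\OO^n)$ is a manifold. We show that the first holds only for $(k,l)=(2,1)$ and the second only for $k\leqslant3$, even up to homotopy. Both answers persist for $k\leqslant 11n/4-9$. This range is optimal up to the additive constant: $V_k(\OO^n)$ is empty for $k>11n/4$, and $V_{22m}(\OO^{8m})$ is a homogeneous manifold.
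\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{sec1}

Over $\RR$, $\mathbb{C}$ or $\HH$, a classical group acts transitively on the orthonormal $k$-frames in $n$-space. The frames therefore form a closed manifold, and forgetting some of the vectors defines a fiber bundle. This reasoning is not available over the octonions. James \cite{Ja58} considered the compact space
\[
V_k(\OO^n)=\{A\in M_{k\times n}(\OO)~|~A\overline{A}^t=I_k\},
\]
together with the map
\[
\pi: V_k(\OO^n)\rightarrow V_l(\OO^n)\qquad (1\leqslant l<k\leqslant n)
\]
which keeps the last $l$ rows, and posed two \textbf{Questions}:
\begin{itemize}
\item[(1)] whether $\pi$ is a fiber map;
\item[(2)] whether $V_k(\OO^n)$ is a manifold.
\end{itemize}

James answered both affirmatively for $k=2$. The closest earlier work on $k\geqslant3$ is that of Qian, Tang and Yan \cite{QTY22}. On Question (1), they proved that $\pi$ is not a Serre fibration when $l=k-1\geqslant2$, and that it is not a submersion when $(k,l)=(3,1)$. The latter result rules out a smooth bundle, but not a topological one. On Question (2), they proved that $V_3(\OO^n)$ is a smooth manifold for $n\geqslant2$. For $k\geqslant4$ they found points at which the defining equations are degenerate, which does not decide whether the solution set is a manifold. More recently, Huo, Ren and Xu \cite{HRX26} studied the two questions for a different space, that of weak associative frames.

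In this paper we settle both questions in all cases. Manifolds are understood to have no boundary. Recall that a map is a \emph{quasifibration} if the inclusion of each fiber into the corresponding homotopy fiber is a weak homotopy equivalence. The answer to Question (1) reads

\begin{thm}\label{fiber}
Let $n\geqslant2$ and $1\leqslant l<k\leqslant n+1$. Then $\pi:V_k(\OO^n)\to V_l(\OO^n)$ is a fiber bundle if $(k,l)=(2,1)$. In every other case it is not a quasifibration, and in particular not a Serre fibration.
\end{thm}

The answer to Question (2) reads

\begin{thm}\label{manifold}
Let $n\geqslant2$ and $1\leqslant k\leqslant n+1$. Then $V_k(\OO^n)$ is a topological manifold if and only if $k\leqslant3$. For $k\geqslant4$, some component of it fails mod $2$ Poincar\'e duality, so that $V_k(\OO^n)$ is not homotopy equivalent to any closed manifold.
\end{thm}

The affirmative cases are those of \cite{Ja58} and \cite{QTY22}. To prove the negative ones, we pass to fixed point sets of involutions and use Smith theory. Theorem \ref{fiber} then comes down to the existence of three orthonormal vectors in $\OO^2$. Theorem \ref{manifold} comes down to a fixed point set in $V_4(\OO^3)$ which is the product of a circle and a graph.

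Both theorems reach beyond the range $k\leqslant n$ of James, and one would like to know how far they extend. They become false if $n+1$ is replaced by $n+2$:

\begin{prop}\label{spin}
There are diffeomorphisms $V_3(\OO^2)\cong\mathrm{Spin}(7)$ and $V_4(\OO^2)\cong\mathrm{Spin}(7)\times S^1$, and $\pi:V_4(\OO^2)\to V_3(\OO^2)$ is a trivial circle bundle.
\end{prop}

For large $n$, however, they hold for nearly every $k$ such that a $k$-frame exists. Our third main result makes this precise.

\begin{thm}\label{range}
Let $k$ and $n$ be positive integers.
\begin{itemize}
\item[(1)] If $k>11n/4$, then $V_k(\OO^n)$ is empty.
\item[(2)] If $k=11n/4$, then $V_k(\OO^n)$ is non-empty if and only if $8$ divides $n$. For every $m\geqslant1$, $V_{22m}(\OO^{8m})$ is a homogeneous smooth manifold:
\[
V_{22m}(\OO^{8m})\cong\big(O(22m)\times O(8m)\big)/O(m).
\]
\item[(3)] If $k\leqslant(11n-19)/4$, then $V_k(\OO^n)$ is non-empty.
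\item[(4)] The conclusions of Theorems \ref{fiber} and \ref{manifold} hold whenever $k\leqslant 11n/4-9$.
\end{itemize}
\end{thm}

\begin{rem}
By (2), there are infinitely many pairs $(k,n)$ with $k\geqslant 4$ for which $V_k(\OO^n)$ is a non-empty manifold, and the coefficient $11/4$ is sharp in each of (1), (3) and (4). Apart from Proposition \ref{spin}, we do not decide the analogues of the two questions for $\max\{n+1,\,11n/4-9\}<k<11n/4$. This leaves at most nine values of $k$ for each $n$, all outside the range of James.
\end{rem}

Section \ref{sec2} contains the proof of Theorem \ref{fiber}. Theorem \ref{manifold} and Proposition \ref{spin} are proved in Section \ref{sec3}. The last section treats frames as isotropic subspaces of a Clifford module and establishes Theorem \ref{range}.

\section{Proof of Theorem \ref{fiber}}\label{sec2}

We write $\OO=\HH\oplus\HH$, with
\[
(a,b)(c,d)=(ac-\bar db,\ da+b\bar c),\qquad \overline{(a,b)}=(\bar a,-b).
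\]
Let $(q_0,q_1,q_2,q_3)=(1,\mathrm{i},\mathrm{j},\mathrm{k})$, and put $e_r=(q_r,0)$ and $e_{4+r}=(0,q_r)$. For $r\neq s$ we have $q_s\bar q_r=-q_r\bar q_s$, and therefore
\begin{equation}\label{sign}
(q_r,0)\overline{(q_s,0)}=(q_r\bar q_s,0),\qquad (0,\bar q_r)\overline{(0,\bar q_s)}=-(q_r\bar q_s,0).
\end{equation}
It follows that the four vectors
\begin{equation}\label{four}
\mathbf{v}_r=\tfrac1{\sqrt2}\big((q_r,0),\,(0,\bar q_r)\big)\in\OO^2,\qquad r=0,1,2,3,
\end{equation}
are orthonormal. This is a variant of the example in \cite[Remark 1.2]{QTY22}; see also \cite{HRX26}. By convention, $V_0(\OO^n)$ is a point for all $n\geqslant0$.

All cohomology has coefficients in $\ZZ_2$. Compact semialgebraic pairs can be triangulated, so their \v Cech and singular cohomology agree. We need two standard results.

\begin{itemize}
\item \emph{Hardt's theorem} \cite[Theorem 9.3.2]{BCR98}. For a continuous semialgebraic map to $[0,1]$, there is a finite partition of $[0,1]$ into points and open intervals over each of which the map is a trivial bundle.
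\item \emph{Smith's theorem} \cite[Chapter III, \S7]{Br72}. If $\tau$ is a linear involution preserving a compact semialgebraic pair $(X,X')$ and $H^*(X,X')=0$, then the fixed point sets satisfy $H^*(X^\tau,(X')^\tau)=0$.
\end{itemize}

\begin{lem}\label{lift}
Let $X$ and $B$ be compact semialgebraic sets, each with a linear involution $\tau$. Let $p:X\to B$ be an equivariant continuous semialgebraic map which is a quasifibration. Then $p(X^\tau)$ is a union of connected components of $B^\tau$.
\end{lem}

\begin{proof}
Otherwise there is a semialgebraic path $\gamma:[0,1]\to B^\tau$ which starts in the compact set $p(X^\tau)$ and ends outside it. Let $t_0<1$ be the last time at which $\gamma$ lies in $p(X^\tau)$. For $J\subset[0,1]$, put
\begin{align*}
X_J&=\{(t,x)\in J\times X~|~p(x)=\gamma(t)\},\\
\widetilde X_J&=\{(t,x,\omega)~|~(t,x)\in J\times X,\ \omega\text{ a path in $B$ from }p(x)\text{ to }\gamma(t)\}.
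\end{align*}
Constant paths give an inclusion $X_J\subset\widetilde X_J$.

By Hardt's theorem, there is $t_1>t_0$ such that $X_{(t_0,t_1]}\to(t_0,t_1]$ is a trivial bundle. Fix $J=[t_0,t_1]$. Then $X_J$ deformation retracts onto $X_{[t_0,t]}$ for every $t\in(t_0,t_1]$. The continuity of \v Cech cohomology shows that $H^*(X_J)\to H^*(X_{t_0})$ is an isomorphism.

For $t\in J$, consider the commutative square of restriction maps
\[
\begin{array}{ccc}
H^*(\widetilde X_J)&\longrightarrow&H^*(\widetilde X_t)\\
\downarrow&&\downarrow\\
H^*(X_J)&\longrightarrow&H^*(X_t).
\end{array}
\]
The top arrow is an isomorphism because $\widetilde X_J\to J$ is a Hurewicz fibration. The right arrow is one because $p$ is a quasifibration. Taking $t=t_0$, we see that the left arrow is an isomorphism. Taking $t=t_1$, we then obtain $H^*(X_J,X_{t_1})=0$.

Since $\gamma$ lies in $B^\tau$, the involution acts on this pair, and Smith's theorem gives $H^*(X_J^\tau,X_{t_1}^\tau)=0$. But $X_{t_1}^\tau$ is empty and $X_J^\tau$ is not, a contradiction.
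\end{proof}

The next proof uses block diagonal frames and the connectedness of $V_2(\OO^2)$, as does that of \cite[Theorem 1.1]{QTY22}. Lemma \ref{lift} spares us the computation of the fibers.

\begin{prop}\label{notfib}
Let $k\geqslant3$ and $n\geqslant2$, and assume $V_{k-3}(\OO^{n-2})\neq\varnothing$. Then $\pi:V_k(\OO^n)\to V_l(\OO^n)$ is not a quasifibration for any $1\leqslant l<k$.
\end{prop}

\begin{proof}
The map $\pi$ forgets row $1$ and keeps row $k$. So it keeps exactly $j$ of the rows $1,2,k$, where $j=1$ or $2$. Let $\tau$ be the involution of $V_k(\OO^n)$ which multiplies these three rows by $-1$ and then multiplies the first two columns by $-1$. It covers an involution of $V_l(\OO^n)$. Up to the order of the rows, the fixed points are the block diagonal matrices, and on them $\pi$ is the product of two projections:
\[
V_3(\OO^2)\times V_{k-3}(\OO^{n-2})\longrightarrow V_j(\OO^2)\times V_{l-j}(\OO^{n-2}).
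\]
The source is non-empty by (\ref{four}) and the assumption. The space $V_j(\OO^2)$ is connected, being $S^{15}$ or an $S^7$-bundle over $S^{15}$. If $\pi$ were a quasifibration, Lemma \ref{lift} would therefore make $V_3(\OO^2)\to V_j(\OO^2)$ surjective. Some $3$-frame in $\OO^2$ would then contain the vector $(1,0)$. Its other two vectors would be $(0,a)$ and $(0,b)$ with $|a|=|b|=1$ and $a\bar b=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
As in \cite{Ja58}, $V_2(\OO^n)\to S^{8n-1}$ is the unit sphere bundle of the vector bundle whose fiber over $\mathbf{b}$ is the real orthogonal complement of $\OO\mathbf{b}$. If $3\leqslant k\leqslant n+1$, then $k-3\leqslant n-2$. Hence $V_{k-3}(\OO^{n-2})\neq\varnothing$, and Proposition \ref{notfib} applies.
\end{proof}

\section{The topology of $V_k(\OO^n)$ for $k\geqslant4$}\label{sec3}

A connected finite complex $X$ satisfies \emph{mod $2$ Poincar\'e duality} if its highest non-zero cohomology group $H^d(X)$ is $\ZZ_2$ and all the cup product pairings $H^i(X)\times H^{d-i}(X)\to H^d(X)$ are non-degenerate. Equivalently, the classes annihilated by every class of positive degree form a one-dimensional space. By the second description and the K\"unneth formula, if a product satisfies duality, then so do its factors.

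Call a compact semialgebraic set a \emph{duality space} if each of its components satisfies mod $2$ Poincar\'e duality. We use the following theorem of Bredon \cite{Br73} and Chang--Skjelbred \cite{CS72}: \emph{if $\ZZ_2$ acts on a compact connected space satisfying mod $2$ Poincar\'e duality, then so does each component of the fixed point set.} We need it only for linear involutions of compact semialgebraic sets. A component which is not invariant contains no fixed point. Hence, by induction,
\begin{itemize}
\item[$(*)$] the common fixed point set of finitely many commuting linear involutions of a duality space is a duality space.
\end{itemize}

\begin{lem}\label{V43}
$V_4(\OO^3)$ is not a duality space.
\end{lem}

\begin{proof}
Identify $\{0,\cdots,7\}$ with $\ZZ_2^3$ by binary expansion, and denote the addition by $\oplus$. The multiplication rule gives $e_re_s=\pm e_{r\oplus s}$. So each character $\chi:\ZZ_2^3\to\{\pm1\}$ defines an automorphism $\sigma_\chi(e_r)=\chi(r)e_r$ of $\OO$, which commutes with conjugation.

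Number the rows of $A\in V_4(\OO^3)$ by $r=0,1,2,3$, put $(c_1,c_2,c_3)=(0,0,4)$, and define
\[
(\tau_\chi A)_{rj}=\chi(r)\chi(c_j)\,\sigma_\chi(A_{rj}).
\]
The $\tau_\chi$ are commuting linear involutions of $V_4(\OO^3)$. A matrix is fixed by all of them if and only if $A_{rj}\in\RR e_{r\oplus c_j}$ for all $r,j$. This means that its rows have the form
\[
\mathbf{a}_r=\big(x_r(q_r,0),\ y_r(q_r,0),\ z_r(0,\bar q_r)\big),\qquad p_r:=(x_r,y_r,z_r)\in\RR^3.
\]
Let $L$ be the Lorentz form $L(p,p')=xx'+yy'-zz'$. By (\ref{sign}), we have $\mathbf{a}_r\overline{\mathbf{a}}_s^t=L(p_r,p_s)\,(q_r\bar q_s,0)$ for $r\neq s$. Thus the common fixed point set is
\[
X=\{(p_0,p_1,p_2,p_3)\in(S^2)^4~|~L(p_r,p_s)=0\text{ for }r\neq s\}.
\]

To determine $X$, put
\[
\nu(\theta)=\tfrac1{\sqrt2}(\cos\theta,\sin\theta,1),\qquad \mu(\theta)=(-\sin\theta,\cos\theta,0).
\]
Mutually $L$-orthogonal non-null vectors are linearly independent. So at each point of $X$ one of the four vectors is null, and equals $\pm\nu(\theta)$ for some $\theta$. All four then lie in the plane $L$-orthogonal to $\nu(\theta)$, that is,
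\[
p_r=\cos\phi_r\,\nu(\theta)+\sin\phi_r\,\mu(\theta),\qquad\text{and}\qquad L(p_r,p_s)=\sin\phi_r\sin\phi_s.
\]
The equations of $X$ now say that $(\phi_0,\cdots,\phi_3)$ belongs to
\[
\Theta=\{\phi\in(\RR/2\pi\ZZ)^4~|~\sin\phi_r\neq0\text{ for at most one }r\}.
\]
At least three of the $p_r$ equal $\pm\nu(\theta)$, so $\theta$ and $\phi$ are uniquely determined. Therefore $X$ is homeomorphic to $S^1\times\Theta$.

The space $\Theta$ is the graph of the $4$-cube with every edge doubled. It is connected and has $16$ vertices and $64$ edges. Hence $X$ is connected, and its highest non-zero cohomology group is $H^2(X)\cong\ZZ_2^{49}$. So $X$ is not a duality space, and the lemma follows from $(*)$.
\end{proof}

\begin{prop}\label{notPD}
Let $k\geqslant4$ and $n\geqslant3$, and assume $V_{k-4}(\OO^{n-3})\neq\varnothing$. Then $V_k(\OO^n)$ is not a duality space.
\end{prop}

\begin{proof}
Consider the involution which multiplies the first four rows by $-1$ and then the first three columns by $-1$. Its fixed point set is $V_4(\OO^3)\times V_{k-4}(\OO^{n-3})$. The second factor is non-empty, so by Lemma \ref{V43} the product is not a duality space. Now apply $(*)$.
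\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
For $k\leqslant3$, $V_k(\OO^n)$ is a smooth manifold by \cite{Ja58} and \cite[Corollary 1.1]{QTY22}. For $4\leqslant k\leqslant n+1$, we have $k-4\leqslant n-3$, so Proposition \ref{notPD} applies. Every connected closed topological manifold satisfies mod $2$ Poincar\'e duality, and this property is homotopy invariant.
\end{proof}

We close this section with the exceptional case $n=2$.

\begin{proof}[Proof of Proposition \ref{spin}]
Realize $\mathrm{Spin}(7)\subset SO(\OO)$ as the group of products of an even number of left multiplications by imaginary units. It normalizes the space of left multiplications by $\mathrm{Im}\,\OO$. Since
\begin{equation}\label{components}
\langle\mathbf{a}\overline{\mathbf{b}}^t,e_i\rangle=\langle\mathbf{a},e_i\mathbf{b}\rangle\qquad(\mathbf{a},\mathbf{b}\in\OO^n)
\end{equation}
for the real inner product, $\mathrm{Spin}(7)$ acts entrywise on every $V_k(\OO^n)$. It is well known that $\mathrm{Spin}(7)$ is transitive on real orthonormal triples in $\OO$, and that the stabilizer $\mathrm{Sp}(1)\subset G_2$ of $(e_0,e_1,e_2)$ is simply transitive on the unit sphere of $0\oplus\HH$ (cf. \cite{Ha90}).

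Let $A\in V_3(\OO^2)$ have rows $(a_r,b_r)$, $r=0,1,2$. For $r\neq s$, the equation $a_r\bar a_s=-b_r\bar b_s$ gives $|a_r|^2|a_s|^2=(1-|a_r|^2)(1-|a_s|^2)$, that is, $|a_r|^2+|a_s|^2=1$. Hence $|a_r|^2=1/2$ for all $r$. The same holds for $SA$ with any $S\in O(3)$, so the $\sqrt2a_r$ are orthonormal over $\RR$. Using $\mathrm{Spin}(7)$, we may assume $\sqrt2a_r=e_r$.

Write $u=\sqrt2b_0=(c,d)\in\HH\oplus\HH$. Orthogonality to row $0$ gives $\sqrt2b_r=-e_ru$ for $r=1,2$. The remaining equation is $(e_1u)\overline{(e_2u)}=e_3$, and its first quaternionic component reads $(|d|^2-|c|^2)\mathrm{k}=\mathrm{k}$. Thus $c=0$, and a unique element of $\mathrm{Sp}(1)$ moves $u$ to $e_4$. So exactly one element of $\mathrm{Spin}(7)$ moves $A$ to the frame $(\mathbf{v}_0,\mathbf{v}_1,\mathbf{v}_2)$ of (\ref{four}). This proves $V_3(\OO^2)\cong\mathrm{Spin}(7)$.

The vectors octonionically orthogonal to $\mathbf{v}_0$ are those of the form $\big((c,d),(d,-c)\big)$ with $c,d\in\HH$. For $r=1,2$, such a vector is orthogonal to $\mathbf{v}_r$ if and only if $cq_r+q_rc=dq_r+q_rd=0$. These conditions together say $c,d\in\RR\mathrm{k}$. Hence the fiber $C$ of $\pi$ over $(\mathbf{v}_0,\mathbf{v}_1,\mathbf{v}_2)$ is a circle. As $\pi$ is equivariant, the action map $\mathrm{Spin}(7)\times C\to M_{4\times2}(\OO)$ is a smooth embedding with image $V_4(\OO^2)$, and it trivializes $\pi$.
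\end{proof}

\section{Isotropic subspaces and the longest frames in $\OO^n$}\label{sec4}

In this section, subspaces, dimensions and orthogonality are real. Let $E_i$ $(1\leqslant i\leqslant7)$ be left multiplication by $e_i$ on $\OO^n=\RR^{8n}$. Call a subspace $W$ \emph{isotropic} if $E_iW\perp W$ for all $i$. By (\ref{components}), the points of $V_k(\OO^n)$ are exactly the orthonormal bases of the $k$-dimensional isotropic subspaces.

The $E_i$ are anticommuting orthogonal complex structures, and $E_1\cdots E_7=\pm Id$ (cf. \cite{Ha90}). Let $\Gamma\cong\ZZ_2^6$ be the group of subsets of $\{1,\cdots,7\}$ under symmetric difference, with each subset identified with its complement. We write its elements as strings, so that $12+13=23$ and $123=4567$. For $g\in\Gamma$, let $E_g$ be the ordered product of the $E_i$ over the representative of $g$ with at most three elements. Then $E_gE_h=\pm E_{g+h}$. Thus $\Gamma$ acts on the set of subspaces of $\OO^n$ and preserves orthogonality. These relations are symmetric in the seven indices, so each of the lemmas below stays valid when the indices are permuted.

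For $n=1$, the $64$ operators $E_g$ form an orthogonal basis of $\mathrm{End}_\RR(\OO)$. Identify $\mathrm{End}_\RR(\OO)$ with $\OO^8$ by $T\mapsto(Te_0,\cdots,Te_7)$, so that $E_i$ acts by composition on the left. Then
\begin{equation}\label{W0}
W_0=\mathrm{Span}\{Id,\ E_{ij}~|~1\leqslant i<j\leqslant7\}\subset\OO^8
\end{equation}
has dimension $22$. It is isotropic, because $E_iW_0$ is spanned by operators $E_g$ with one or three indices.

We first show that the ratio $22/8$ cannot be exceeded. The subspaces $E_gW$ form a projective packing of the folded $7$-cube, and the inequality below is an instance of Cvetkovi\'c's inertia bound, in the form given for such packings by Wocjan and Elphick \cite{WE18}. Huang, Klurman and Pohoata \cite{HKP18} used the inertia bound on cubes to prove Kleitman's diameter theorem, of whose extremal balls (\ref{W0}) is a linear analogue. Most of our work concerns the case of equality.

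\begin{lem}\label{inertia}
Let $W\subset\OO^n$ be isotropic. Then $\dim W\leqslant11n/4$. If equality holds, then
\[
W+E_1W+E_2W+E_{12}W=\OO^n.
\]
\end{lem}

\begin{proof}
Let $\mathcal{W}$ be the space of functions $f:\Gamma\to\OO^n$ with $f(g)\in E_gW$ for all $g$. It has dimension $64\dim W$. The characters $\chi$ of $\Gamma$ correspond to the sign vectors $(\chi_1,\cdots,\chi_7)$ with product $1$, where $\chi_i=\chi(i)$. Put $\hat f(\chi)=\sum_g\chi(g)f(g)$. For $f\in\mathcal{W}$ and each $i$, Parseval's identity gives
\begin{equation}\label{parseval}
\sum_\chi\chi_i|\hat f(\chi)|^2=64\sum_g\langle f(g),f(g+i)\rangle=0.
\end{equation}
In particular,
\begin{equation}\label{weight}
\sum_\chi\lambda(\chi)|\hat f(\chi)|^2=0,\quad\text{where }\lambda(\chi)=3(\chi_1+\chi_2)+4(\chi_3+\cdots+\chi_7).
\end{equation}
The weight $\lambda$ is positive on the $22$ characters with at most two minus signs, and negative on all the others. By (\ref{weight}), the map
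\[
\mathcal{W}\longrightarrow(\OO^n)^{22},\qquad f\mapsto\big(\hat f(\chi)\big)_{\lambda(\chi)>0}
\]
is injective. Hence $64\dim W\leqslant22\cdot8n$.

In the case of equality this map is bijective. Suppose that a unit vector $v$ is orthogonal to $W+E_1W+E_2W+E_{12}W$. Let $C$ be the set of the $16$ characters with $\chi_1=\chi_2=1$. On $C$, the weight $\lambda$ takes the value $26$ once, the value $10$ ten times, and the value $-6$ five times. For every $f\in\mathcal{W}$,
\[
\sum_{\chi\in C}\langle\hat f(\chi),v\rangle=16\,\langle f(0)+f(1)+f(2)+f(12),\,v\rangle=0.
\]
Choose $f$ so that $\hat f=v$ on the ten characters in $C$ of weight $10$, and $\hat f=0$ on the other twelve characters of positive weight. Then $\langle\hat f(\chi),v\rangle$ sums to $-10$ over the five characters in $C$ of weight $-6$. By the Cauchy--Schwarz inequality, $|\hat f(\chi)|^2$ sums to at least $20$ over them. So the sum in (\ref{weight}) is at most $100-120<0$, a contradiction.
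\end{proof}

In the next four lemmas, $W\subset\OO^n$ is isotropic of dimension $11n/4$. We put $m=n/8$, without assuming that it is an integer. Thus $\dim W=22m$ and $\dim\OO^n=64m$. For $g,h\in\Gamma$, write
\[
W[g]=W\cap E_gW,\qquad W[g,h]=W\cap E_gW\cap E_hW\cap E_{g+h}W,
\]
and set
\[
U=W+E_{12}W,\qquad Y=W[12].
\]
By isotropy $U\perp E_1U$, so Lemma \ref{inertia} gives
\begin{equation}\label{U}
U^\perp=E_1U,\qquad\dim U=32m,\qquad\dim Y=12m.
\end{equation}
Each $E_jY$ is orthogonal to $W$ and invariant under $E_{12}$. Together with (\ref{U}), this yields
\begin{equation}\label{Y}
E_jY\perp U,\qquad E_{1j}Y\subset U\qquad(3\leqslant j\leqslant7).
\end{equation}

\begin{lem}\label{cube}
$\dim W[45,67]\geqslant16m-2\dim W[123]$.
\end{lem}

\begin{proof}
Put $Z=W[123]=W[4567]$. Let $\Gamma'\cong\ZZ_2^4$ be the subgroup generated by $4,5,6,7$. The functions $f$ on $\Gamma'$ with $f(g)\in E_gW$ form a space of dimension $352m$. They satisfy the analogue of (\ref{parseval}) for $i=4,\cdots,7$.

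The weight $\chi_4+\chi_5+\chi_6+\chi_7$ is positive on five characters of $\Gamma'$. The functions whose transforms vanish on these five form a subspace $\mathcal{K}$ of dimension at least $352m-5\cdot64m=32m$. For $f\in\mathcal{K}$, the transform also vanishes wherever the weight is negative. So it is supported on the characters with exactly two minus signs. This has two consequences. First, $f(g+4567)=f(g)$, and hence $f(g)\in E_gZ$. Second, $f$ sums to zero over the even subsets of $\{4,5,6,7\}$, and also over the odd ones.

Thus $f$ is determined by the two quadruples
\[
\big(f(0),f(45),f(46),f(47)\big)\quad\text{and}\quad\big(E_4f(4),E_4f(5),E_4f(6),E_4f(7)\big),
\]
and both lie in the kernel of the summation map
\[
Z\times E_{45}Z\times E_{46}Z\times E_{47}Z\longrightarrow\OO^n.
\]
This kernel therefore has dimension at least $16m$. The image contains $Z+E_{45}Z$, which has dimension $2\dim Z-\dim W[45,67]$. Hence $4\dim Z\geqslant16m+2\dim Z-\dim W[45,67]$.
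\end{proof}

\begin{lem}\label{three}
There is an orthogonal decomposition
\[
Y=W[12,13]\oplus W[12,45]\oplus W[12,67].
\]
\end{lem}

\begin{proof}
Put $G=W[12,13]=Y\cap E_{13}Y$. It is invariant under $E_{12}$, $E_{13}$ and $E_{23}$.

We begin with the orthogonality. By (\ref{Y}), $E_{36}G=E_{16}G\subset U$, whereas $E_{36}E_{45}Y=E_{127}Y=E_7Y$ is orthogonal to $U$. So $G\perp E_{45}Y$, and in the same way
\begin{equation}\label{G}
G\perp E_{ij}Y\qquad(4\leqslant i<j\leqslant7).
\end{equation}
Also $E_{45}Y\perp E_{67}Y$, because $E_{4567}Y=E_3Y\perp Y$. Thus the three subspaces in the lemma are mutually orthogonal. It remains to show that each has dimension $4m$.

Define
\[
F=U\cap E_{13}U,\qquad F_0=Y+E_{13}Y.
\]
By (\ref{Y}), the subspaces $F_0$ and $E_{1j}G$ $(4\leqslant j\leqslant7)$ lie in $U$. Being invariant under $E_{13}$, they lie in $F$. With $s=\dim F-\dim F_0\geqslant0$, we have
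\begin{equation}\label{dimG}
\dim G=24m-\dim F+s.
\end{equation}

Next we bound $\dim F$ from below. Since $E_7Y\perp F$ and $F$ is invariant under $E_{13}$, we have $E_7F_0\perp F$. The subspace
\[
G'=\{v\in G~|~E_{1j}v\in F_0\text{ for }j=4,5,6,7\}
\]
has codimension at most $4s$ in $G$. For $v\in G'$, the vector $E_7E_{15}v$ is orthogonal to $E_{16}G\subset F$. Hence $v$ is orthogonal to $E_{567}G=E_{1234}G=E_{14}G$. By symmetry, $G'\perp E_{1j}G$ for $j=4,\cdots,7$. Combining this with (\ref{G}), we find five mutually orthogonal subspaces $G',E_{14}G,\cdots,E_{17}G$ of $F$. So $5\dim G-4s\leqslant\dim F$. By (\ref{dimG}), this says $120m+s\leqslant6\dim F$, and thus
\begin{equation}\label{Flow}
\dim F\geqslant20m.
\end{equation}

For an upper bound, let $Z=W[123]$. Then $E_3Z=E_{12}Z$, so the orthogonal sum $Z\oplus E_3Z$ lies in $U$. Being invariant under $E_3$, it also lies in $E_3U=(E_{13}U)^\perp$, and is therefore orthogonal to $F$. Hence
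\begin{equation}\label{Fup}
\dim F\leqslant32m-2\dim W[123].
\end{equation}

For distinct indices $a,b,c$, put $\delta_{abc}=6m-\dim W[abc]$. By (\ref{Flow}), (\ref{Fup}) and symmetry, all $\delta_{abc}$ are non-negative. By (\ref{dimG}), (\ref{Fup}) and Lemma \ref{cube},
\begin{align*}
\dim W[12,13]&\geqslant4m-2\delta_{123},\\
\dim W[12,45]&\geqslant4m+2\delta_{367},\\
\dim W[12,67]&\geqslant4m+2\delta_{345}.
\end{align*}
The left sides add up to at most $\dim Y=12m$, so $\delta_{367}+\delta_{345}\leqslant\delta_{123}$. Summing this inequality over all permutations of the indices shows that every $\delta_{abc}$ is zero. The lemma follows.
\end{proof}

Define
\[
R_{12}=\bigcap_{j\geqslant3}W[12,1j].
\]
This is symmetric in $1$ and $2$, since $W[12,1j]=W[12,2j]$. Define $R_{ij}\subset W[ij]$ likewise for every pair $ij$.

\begin{lem}\label{R}
There are orthogonal decompositions
\begin{gather*}
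W[12,13]=R_{12}\oplus E_{13}R_{12},\qquad W[12,34]=E_{13}R_{12}\oplus E_{14}R_{12},\\
\OO^n=\bigoplus_{g\in\Gamma/\langle12\rangle}E_gR_{12}.
\end{gather*}
\end{lem}

\begin{proof}
Let $a,b,c,a',b',c'$ denote the elements of $\{1,3,4,5,6,7\}$ in an arbitrary order. Let $P_{ab}$ be the orthogonal projection of $Y$ onto $W[12,ab]$. By Lemma \ref{three},
\[
P_{aa'}P_{bb'}=0,\qquad P_{aa'}+P_{bb'}+P_{cc'}=Id_Y.
\]
The second relation implies that $P_{ac}-P_{bc}$ does not depend on $c$. Hence the symmetric operator
\[
Q_a=\tfrac12(P_{ab}+P_{ac}-P_{bc})
\]
depends only on $a$. Clearly $Q_a+Q_b=P_{ab}$ and $\sum_aQ_a=Id_Y$. Expressing $Q_a$ through $a,b,c$ and $Q_{a'}$ through $a',b',c'$, we get $Q_aQ_{a'}=0$. So the $Q_a$ are the projections of an orthogonal decomposition of $Y$.

The image of $Q_a$ is $W[12,ab]\cap W[12,ac]$. In particular, $Q_1$ has image $R:=R_{12}$. For distinct $i,j\geqslant3$, the image of $Q_j$ is
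\[
Y\cap E_{1j}Y\cap E_{ij}Y=E_{1j}(Y\cap E_{1j}Y\cap E_{1i}Y)=E_{1j}R.
\]
This proves the first two formulas. It also gives the orthogonal decomposition
\begin{equation}\label{YR}
Y=R\oplus E_{13}R\oplus\cdots\oplus E_{17}R,
\end{equation}
so that $\dim R=2m$.

Every non-zero class of $\Gamma/\langle12\rangle$ contains an element $g$ of the form $1j$, $ij$, $1$, $j$ or $1ij$, with distinct $i,j\geqslant3$. For the first two forms, $R\perp E_gR$ by (\ref{YR}). For the last three, $R\perp E_gR$ by isotropy, because $R$ and $E_{1j}R$ lie in $W$. So the $32$ subspaces $E_gR$ are mutually orthogonal, and their dimensions add up to $64m$.
\end{proof}

\begin{lem}\label{center}
There is a subspace $N$, constructed from $W$ and the $E_i$ alone, with orthogonal decompositions
\[
\OO^n=\bigoplus_{g\in\Gamma}E_gN,\qquad W=N\oplus\bigoplus_{i<j}E_{ij}N.
\]
In particular, $m=\dim N$ is an integer.
\end{lem}

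\begin{proof}
Let $\chi$ be a character of $\Gamma$, and let $ij$ be a pair with $\chi(ij)=1$. By Lemma \ref{R}, there is an orthogonal involution $u_\chi^{ij}$ of $\OO^n$ which acts on each $E_gR_{ij}$ as the scalar $\chi(g)$.

We claim that it does not depend on the pair. By symmetry, there are two cases to consider, and both follow from the first two formulas of Lemma \ref{R}. If $\chi(12)=\chi(13)=1$, then $u_\chi^{12}$ and $u_\chi^{13}$ both act on $E_gW[12,13]$ as $\chi(g)$. If $\chi(12)=\chi(34)=1$, then $u_\chi^{12}$ and $u_\chi^{34}$ both act on $E_gW[12,34]$ as $\chi(g+13)$. In either case these subspaces span $\OO^n$. This proves the claim, and we write $u_\chi$ from now on.

Given two characters $\chi$ and $\chi'$, two of the seven sign pairs $(\chi_i,\chi_i')$ coincide. Hence $\chi(ij)=\chi'(ij)=1$ for some $ij$, and computing with this pair gives $u_\chi u_{\chi'}=u_{\chi\chi'}$. So $\chi\mapsto u_\chi$ is an orthogonal representation, and $\OO^n$ is the orthogonal sum of the weight spaces
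\[
N_g=\{v~|~u_\chi v=\chi(g)v\text{ for all }\chi\},\qquad g\in\Gamma.
\]
Put $N=N_0$. The relation $u_\chi E_g=\chi(g)E_gu_\chi$ shows that $N_g=E_gN$, and so $\dim N=m$.

The common fixed space of the $u_\chi$ with $\chi(ij)=1$ is $R_{ij}$. Hence $N\subset R_{ij}\subset W[ij]$ for every pair. Thus $W$ contains $N$ and all the $E_{ij}N$, whose dimensions add up to $22m=\dim W$.
\end{proof}

We can now finish the proof of the last main result.

\begin{proof}[Proof of Theorem \ref{range}]
Part (1) follows from Lemma \ref{inertia}.

(2) If $k=11n/4$ and $V_k(\OO^n)\neq\varnothing$, then $8$ divides $n$ by Lemma \ref{center}. Conversely, the direct sum of $m$ copies of (\ref{W0}) is an isotropic subspace of $\OO^{8m}$ of dimension $22m$.

Let $W$ and $W'$ be two such subspaces, and let $N$ and $N'$ be given by Lemma \ref{center}. Each linear isometry $T:N\to N'$ extends uniquely to an isometry of $\OO^n$ commuting with all $E_i$, by the rule $T(E_gv)=E_gTv$. The extension maps $W$ onto $W'$. Since the $E_i$ generate $\mathrm{End}_\RR(\OO)$, the linear isometries of $\OO^n=\OO\otimes\RR^n$ commuting with them are exactly the elements of $O(n)$. Therefore the action $A\mapsto SAT^t$ of $O(22m)\times O(8m)$ on $V_{22m}(\OO^{8m})$ is transitive. As an orbit of a compact linear group, $V_{22m}(\OO^{8m})$ is a smooth submanifold.

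The stabilizer of a frame spanning $W$ is isomorphic to $\{T\in O(8m)~|~TW=W\}$. Any such $T$ preserves $N$. By the unique extension property, restriction identifies this group with $O(N)\cong O(m)$.

(3) Let $\kappa(n)$ be the largest dimension of an isotropic subspace of $\OO^n$. Direct sums show that $\kappa(n+n')\geqslant\kappa(n)+\kappa(n')$. We have $\kappa(1)\geqslant1$, and (\ref{four}) and (\ref{W0}) give $\kappa(2)\geqslant4$ and $\kappa(8)\geqslant22$.

We also have $\kappa(7)\geqslant15$. Indeed, the vectors of $W_0$ whose first coordinate is real form a subspace of dimension at least $15$. Deleting this coordinate preserves isotropy, since it changes $\mathbf{a}\overline{\mathbf{b}}^t$ by a real number. The deletion is injective, since an element of $W_0$ is the sum of a scalar and a skew-symmetric operator, and so cannot have rank one.

For $r=0,1,\cdots,7$, it follows that $\kappa(r)$ is at least $0,1,4,5,8,9,12,15$, respectively. Each of these numbers is at least $(11r-19)/4$. Adding copies of $W_0$ gives $\kappa(n)\geqslant(11n-19)/4$ for all $n$.

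(4) If $1\leqslant k\leqslant11n/4-9$, then $n\geqslant4$ and
\[
k-3\leqslant\frac{11(n-2)-19}4,\qquad k-4\leqslant\frac{11(n-3)-19}4.
\]
By (3), Proposition \ref{notfib} applies when $k\geqslant3$, and Proposition \ref{notPD} applies when $k\geqslant4$. The affirmative cases are contained in Theorems \ref{fiber} and \ref{manifold}.
\end{proof}

\end{document}
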